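\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathtools}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Or}{O}

\newcommand{\ii}{{\rm i}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
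\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Ricci-flat metrics with different holonomy]{Ricci-flat metrics with different holonomy groups and\\ automorphisms of a Calabi--Yau threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct, in every dimension at least seven, a closed manifold carrying two Ricci-flat metrics with non-isomorphic holonomy groups, one with parallel spinors and one without. The examples come from two automorphisms of order five of a Calabi--Yau threefold which are conjugate in the smooth mapping class group, although only one of them preserves the holomorphic volume form.
\end{abstract}

\maketitle

\section{Introduction}

Can a closed manifold carry two Ricci-flat metrics with different holonomy groups? Several results point towards a negative answer. The holonomy group of a closed flat manifold is determined by its fundamental group, by Bieberbach's theorems, and Hitchin~\cite{Hitchin} showed that every Einstein metric on a K3 surface is hyperk\"ahler. In higher dimension, the stability of special holonomy under Ricci-flat deformations was studied by Wang~\cite{Wang2} and Nordstr\"om~\cite{Nordstrom}. The most general result is due to Ammann--Kr\"oncke--Weiss--Witt~\cite{AKWW}: among the metrics having a parallel spinor on the universal cover, both the full holonomy group and the number of parallel spinors are locally constant. The moduli space of such metrics can be disconnected, as in the examples of Crowley--Goette--Nordstr\"om~\cite{CGN}, but the metrics in those examples all have holonomy $G_2$. To our knowledge, no closed manifold was known on which the holonomy group takes two values.

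In this paper we show that such manifolds exist. Theorem~\ref{th:main} gives a closed seven-manifold with one Ricci-flat metric of holonomy $\SU(3)$ and another of holonomy $\SU(3)\times\IZ/5\IZ$. The first has parallel spinors, and the second has none for any spin structure. By Proposition~\ref{prop:low}, seven is the smallest possible dimension within the class of metrics considered in~\cite{AKWW}. In Corollary~\ref{cor:more} we obtain examples in all higher dimensions, projective examples, and manifolds with arbitrarily many holonomy groups. The two metrics live on the mapping tori of two automorphisms of the Fermat threefold of degree ten in $\IP(1,1,1,2,5)$. To identify these mapping tori, we prove in Theorem~\ref{th:conj} a conjugacy criterion for mapping classes of order five. Its proof uses Kreck's method~\cite{Kreck1,Kreck2}, by which the mapping class groups of such six-manifolds were computed by Kreck--Su~\cite{KS}; the use of twisted framings follows Randal-Williams~\cite{RW}. We prove directly the part of these computations that is needed here.

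\section{Holonomy of closed Ricci-flat manifolds}

\subsection{Special metrics}

Manifolds are smooth and connected, and $\Hol$ always denotes the full holonomy group.

\begin{definition}
A Riemannian metric on a closed manifold is called \emph{special} if its universal cover has a non-zero parallel spinor.
\end{definition}

A special metric is Ricci-flat. By the splitting theorem of Cheeger--Gromoll~\cite{CG} and Wang's classification~\cite{Wang1}, its universal cover is a Riemannian product $\IR^k\times N$, where $N$ is a product of compact simply connected manifolds with holonomy $\SU(m)$, $\Sp(m)$, $G_2$ or $\Spin(7)$. The isometry group of $N$ is finite, and deck transformations preserve the splitting $\IR^k\times N$.

\begin{proposition}\label{prop:low}
Two special metrics on a closed manifold $M$ of dimension at most six have conjugate holonomy groups.
\end{proposition}

\begin{proof}
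The factor $N$ is a point, a K3 surface or a Calabi--Yau threefold, and its dimension is determined by the homology of the universal cover. The group $\pi_1(M)$ has a normal subgroup $\Lambda$ of finite index which acts trivially on $N$ and as a lattice of translations on $\IR^k$. Its linear representation on $\IR^k$ is the conjugation action on $\Lambda\otimes\IR$, so it does not depend on the metric. This settles the case where $N$ is a point.

If $N$ is a K3 surface, the holonomy group is a subgroup of $\Or(k)\times\SO(4)$ containing $\SU(2)$. Its image in $\Or(k)\times\SO(3)$ is the image of $\pi_1(M)$ acting on $\IR^k$ and on the space $P$ of parallel two-forms of $N$. Now $P$ is an invariant maximal positive subspace of $H^2(N,\IR)$, and two such subspaces are isomorphic representations, by orthogonal projection. So the two holonomy groups are conjugate.

If $N$ is a Calabi--Yau threefold, then $k=0$. A deck transformation is holomorphic if it preserves the orientation, and antiholomorphic otherwise. The holomorphic ones preserve the holomorphic volume form, by the holomorphic Lefschetz formula. Hence the holonomy group is $\SU(3)$ if $M$ is orientable. Otherwise it is generated by $\SU(3)$ and an antilinear isometry of $\IC^3$; after conjugation by a scalar, it is generated by $\SU(3)$ and complex conjugation.
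\end{proof}

\subsection{Mapping tori}

For a diffeomorphism $f$ of a manifold $X$, we denote by $X_f$ the quotient of $X\times\IR$ by $(p,t)\mapsto(f(p),t+1)$. Up to diffeomorphism, it depends only on the conjugacy class of the isotopy class of $f$.

Let $X$ be a simply connected Calabi--Yau threefold with holomorphic volume form $\Omega$, and $g$ an automorphism preserving a K\"ahler class. The Ricci-flat K\"ahler metric in this class~\cite{Yau} has holonomy $\SU(3)$, and it is $g$-invariant by uniqueness. The product metric on $X\times\IR$ thus descends to a special metric on $X_g$.

\begin{lemma}\label{lem:hol}
Write $g^*\Omega=\lambda\Omega$.
\begin{enumerate}
\item If $\lambda=1$, then $\Hol(X_g)=\SU(3)$, and $X_g$ has a spin structure with a non-zero parallel spinor.
\item If $\lambda$ has order five, then $\Hol(X_g)=\SU(3)\times\mu_5$, where $\mu_5\subset\Un(3)$ is the group of scalar fifth roots of unity. No spin structure on $X_g$ has a non-zero parallel spinor.
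\end{enumerate}
\end{lemma}

\begin{proof}
A loop in $X_g$ lifts to a path from $(p,0)$ to $(g^n(p),n)$ for some $n\in\IZ$. Its holonomy fixes $\partial_t$, and on $T_pX$ it is a parallel transport followed by $(dg^n)^{-1}$. This map is unitary, with determinant $\lambda^{-n}$. Therefore
$$
\Hol(X_g)=\{A\in\Un(3)\,|\,\det A\in\langle\lambda\rangle\},
$$
which gives the two groups. The group $\SU(3)$ lifts to $\Spin(7)$ and fixes a spinor; this proves (1).

A parallel spinor in dimension seven gives a parallel three-form with stabilizer~$G_2$. In case (2), a three-form on $\IC^3\oplus\IR$ invariant under $\mu_5$ is the product of $dt$ with a form of type $(1,1)$. If it is also invariant under $\SU(3)$, it is a multiple of $\omega\wedge dt$, where $\omega$ is the K\"ahler form. Its stabilizer is then non-compact; this proves (2).
\end{proof}

In Proposition~\ref{prop:construction} we exhibit one automorphism of each kind, with diffeomorphic mapping tori. This will give our main result.

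\begin{theorem}\label{th:main}
There exists a closed seven-manifold carrying two Ricci-flat metrics with holonomy groups $\SU(3)$ and $\SU(3)\times\IZ/5\IZ$. The first metric has a non-zero parallel spinor. The second has none, for any spin structure.
\end{theorem}

\section{The Fermat threefold of degree ten}

From now on we set
$$
X\coloneqq\{x^{10}+y^{10}+z^{10}+u^5+v^2=0\}\subset\IP(1,1,1,2,5).
$$
The affine cone over $X$ is smooth away from the origin, and $\IC^*$ acts freely there. So $X$ is smooth and $\cL\coloneqq\cO_X(1)$ is a line bundle. By adjunction $K_X$ is trivial. The circle bundle of $\cL$ is the link of an isolated hypersurface singularity in $\IC^5$, hence is $2$-connected~\cite[Theorem 5.2]{Milnor}. It follows that $X$ is simply connected, that $H_2(X,\IZ)\cong\IZ$, and that $\eta\coloneqq c_1(\cL)$ generates $H^2(X,\IZ)$. By Poincar\'e duality the cohomology of $X$ has no torsion. Since $\eta^3=10/(2\cdot5)=1$, one has
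\begin{equation}\label{eq:even}
H^{\rm even}(X,\IZ)=\IZ[\eta]/(\eta^4).
\end{equation}
We denote by $H$ the unimodular symplectic lattice $H^3(X,\IZ)$, and by $\Mod(X)$ the group of isotopy classes of orientation preserving diffeomorphisms of $X$. This group fixes $\eta$, because $\eta^3\neq0$.

\subsection{Conjugacy of mapping classes of order five}

Let $M$ be a manifold with a complex line bundle $\cL$. By a \emph{framing} of $(M,\cL)$ we mean a stable isomorphism of real vector bundles
$$
TM\oplus\cL^{10}\cong\cL\oplus\cL\oplus\cL\oplus\cL^2\oplus\cL^5.
$$
Let $\cF$ be the set of homotopy classes of framings of $(X,\cL)$ compatible with the orientation. It is non-empty, by the Euler and normal sequences
\begin{equation}\label{eq:euler}
\begin{gathered}
0\to\cO_X\to\cL^{\oplus3}\oplus\cL^2\oplus\cL^5\to T\IP|_X\to0,\\
0\to TX\to T\IP|_X\to\cL^{10}\to0.
\end{gathered}
\end{equation}
It is a torsor under $[X,\SO]$. This group is $H$, because $X$ is simply connected, $\pi_3(\SO)=\IZ$ and $\pi_i(\SO)=0$ for $i=2,4,5,6$. For an orientation preserving diffeomorphism $f$ there is an isomorphism $f^*\cL\cong\cL$, unique up to homotopy since $H^1(X,\IZ)=0$. Thus $\Mod(X)$ acts on $\cF$ by affine transformations, whose linear part is the natural action on $H$.

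\begin{theorem}\label{th:conj}
Let $f_0,f_1\in\Mod(X)$ be elements of order five, each having a fixed point in $\cF$. They are conjugate in $\Mod(X)$ if and only if their images in $\Sp(H)$ are conjugate.
\end{theorem}

\begin{proof}
Only the sufficiency requires a proof. Let $\cT$ be the kernel of the map $\Mod(X)\to\Sp(H)$. It acts trivially on the whole cohomology of $X$, and by translations on $\cF$. This defines a homomorphism $\delta\colon\cT\to H$, equivariant for the action of $\Mod(X)$ by conjugation on $\cT$. Set $\cK\coloneqq\ker\delta$. Homology is taken with integer coefficients.

\smallskip
\par\noindent{\it Step 1. Twists along three-spheres.}\\
We show that $\Mod(X)\to\Sp(H)$ is onto and that $2H\subset\delta(\cT)$. By the theorems of Hurewicz and Whitney, every class in $H_3(X)$ is represented by an embedded sphere~$S$. Since $\pi_2(\SO(3))=0$, it has a neighbourhood $S^3\times D^3$. For a smooth map $\alpha\colon D^3\to\SO(4)$ equal to $1$ near the boundary, define
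$$
t_\alpha(s,w)\coloneqq(\alpha(w)s,w)
$$
on this neighbourhood, and extend by the identity. On $H_3(X)$ it acts by
$$
c\mapsto c\pm d\,(c\cdot S)\,S,
$$
where $d$ is the degree of the map $D^3/\partial D^3\to S^3$, $w\mapsto\alpha(w)s_0$, for a base point $s_0$. Left multiplication by unit quaternions gives $d=1$. We thus get all symplectic transvections, and they generate $\Sp(H)$.

Now let $\alpha$ generate $\pi_3(\SO(3))$, where $\SO(3)$ is the stabilizer of $s_0$. Then $d=0$, so $t_\alpha\in\cT$. The bundle $\cL$ is trivial on $S^3\times D^3$, and $t_\alpha$ changes a framing only inside this set. Hence $\delta(t_\alpha)$ is a multiple of the Poincar\'e dual of $S$, and the multiplicity can be read on the disc $\{s_0\}\times D^3$. This disc is fixed pointwise, and the derivative of $t_\alpha$ along it is $\alpha\oplus\id$. The image of $\alpha$ in $\pi_3(\SO)$ is twice a generator, so the multiplicity is $\pm2$.

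\smallskip
\par\noindent{\it Step 2. A bordism invariant.}\\
Let $B$ be the bordism group of closed seven-manifolds with a complex line bundle and a framing. It is the seventh homotopy group of a Thom spectrum over $\IC\IP^\infty$. The Atiyah--Hirzebruch spectral sequence filters it by subquotients of the stable stems
$$
\pi_7^s=\IZ/240\IZ,\qquad\pi_5^s=0,\qquad\pi_3^s=\IZ/24\IZ,\qquad\pi_1^s=\IZ/2\IZ.
$$
So $B$ is finite, and its quotient by the image of $\pi_7^s$ has order dividing $48$.

Fix a framing of $X$. For $f\in\cK$, the bundle $\cL$ and this framing extend from a fibre to the mapping torus $X_f$. Let $B(f)\subset B$ be the set of classes of all such extensions. The bundle with fibre $X$ over a pair of pants, with monodromies $f$ and~$f'$, shows that
$$
B(f)+B(f')\subset B(ff').
$$
Since $B$ is finite, $B(\id)$ is a subgroup. It follows that each $B(f)$ is a coset of it, and we get a homomorphism $\beta\colon\cK\to B/B(\id)$. The $J$-homomorphism $\pi_7(\SO)\to\pi_7^s$ is onto~\cite{Adams}. Changing the framing inside a disc therefore shows that $B(\id)$ contains the image of $\pi_7^s$. Thus the order of $\beta(\cK)$ divides $48$.

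\smallskip
\par\noindent{\it Step 3. Construction of an $h$-cobordism.}\\
Let $f\in\ker\beta$. We show that $f$ is isotopic to a diffeomorphism supported in a disc. For a suitable extension of the framing, $X_f$ bounds a compact framed eight-manifold $(W,\cL)$. By surgery below the middle dimension we may assume that the classifying map $W\to\IC\IP^\infty$ of $\cL$ is $4$-connected. Then $W$ is simply connected, $H_2(X)\to H_2(W)$ is an isomorphism, and $H_3(W)=0$. By \eqref{eq:even} the map $H_4(X)\to H_4(\IC\IP^\infty)$ is an isomorphism, so
$$
H_4(W)=H_4(X)\oplus V,\qquad V\coloneqq\ker\big(H_4(W)\to H_4(\IC\IP^\infty)\big).
$$
By the relative Hurewicz theorem and Whitney's theorem, the classes in $V$ are represented by embedded spheres. Their normal bundles are stably trivial, since $\cL$ is trivial on $S^4$. Such a bundle has even Euler number, and is trivial if this number is zero.

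Cut $\partial W=X_f$ along two fibres into two copies $M_0,M_1$ of $X\times[0,1]$, and regard $W$ as a cobordism between them relative to their boundaries. The groups $H_q(W,M_j)$ vanish for $q\leq3$. By duality they vanish for $q\geq5$, the groups $H_4(W,M_j)$ are free, and the intersection pairing
\begin{equation}\label{eq:pairing}
H_4(W,M_0)\times H_4(W,M_1)\to\IZ
\end{equation}
is unimodular. There are exact sequences
\begin{equation}\label{eq:V}
0\to V\to H_4(W,M_j)\to H_3(X)\to0,\qquad j=0,1.
\end{equation}
Set $b\coloneqq b_3(X)$. The cokernel of $H_4(W)\to H_4(W,\partial W)=\Hom(H_4(W),\IZ)$ is $H_3(X_f)$. As $f$ acts trivially on homology, this group is free of rank $b+1$. So the intersection form on $H_4(W)$ has a radical of rank $b+1$ and is unimodular modulo the radical. The radical contains $H_4(X)$, hence $V=R\oplus V'$, where $R$ has rank $b$ and lies in the radical, and $V'$ is even and unimodular.

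The signature of $V'$ is divisible by eight. We make it zero by boundary connected sum with copies of the parallelizable $E_8$-plumbing, suitably oriented. This adds a homotopy sphere to $M_1$, which amounts to composing $f$ with a diffeomorphism supported in a disc. It is enough to show that the new $f$ is isotopic to the identity.

Now $V'$ is a sum of $r$ hyperbolic planes, for some $r$. Let $U\subset V$ be the sum of $R$ and an isotropic direct summand of $V'$ of rank $r$. By \eqref{eq:V}, $U$ is a direct summand of half rank in both groups $H_4(W,M_j)$. Being isotropic, it is its own annihilator for \eqref{eq:pairing}. By the Whitney trick, a basis of $U$ is represented by disjoint embeddings of $S^4\times D^4$. Let $W^\circ$ be their complement and $W'$ the result of surgery on them. The map
$$
H_4(W,M_j)\to H_4(W,W^\circ)=\Hom(U,\IZ)
$$
is given by intersection numbers, so it is onto with kernel $U$. Therefore $H_q(W^\circ,M_j)$ is zero for $q\leq3$ and equals $U$ for $q=4$. The five-cells added by the surgery kill a basis of $U$. Hence $H_q(W',M_j)=0$ for $q\leq4$ and $j=0,1$, and then for all $q$ by duality. Since $W'$ is simply connected, it is a relative $h$-cobordism. By the $h$-cobordism theorem $f$ is pseudo-isotopic to the identity, and by Cerf's theorem~\cite{Cerf} it is isotopic to the identity.

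The group of isotopy classes of diffeomorphisms of $D^6$ relative to the boundary is the group of homotopy seven-spheres, of order $28$ \cite{Cerf,KM}. Together with Step~2, this shows that $\cK$ is finite, of order dividing $48\cdot28$. In particular its order is prime to five.

\smallskip
\par\noindent{\it Step 4. Conjugacy.}\\
By Step 1 we may assume that $f_0$ and $f_1$ have the same image $g\in\Sp(H)$. Write $f_1=tf_0$ with $t\in\cT$, and set $I\coloneqq\delta(\cT)$ and $a\coloneqq\delta(t)\in I$. If $\tau_j\in\cF$ is fixed by~$f_j$, then
$$
a=f_1(\tau_0)-\tau_0=(g-1)(\tau_0-\tau_1).
$$
Since $2H\subset I$, one has $2a\in(g-1)I$. Moreover $(1+g+\cdots+g^4)a=0$, so
$$
5a=\sum_{i=0}^4(1-g^i)a\in(g-1)I.
$$
Hence $a=(g-1)\delta(s)$ for some $s\in\cT$. Set $f_1'\coloneqq sf_1s^{-1}$. Then
$$
\delta(f_1'f_0^{-1})=\delta(s)+a-g\,\delta(s)=0,
$$
so $f_1'\in\cK f_0$. The elements $f_0$ and $f_1'$ generate Sylow $5$-subgroups of the finite group $\cK\rtimes\langle f_0\rangle$. There is thus $k\in\cK$ with $kf_1'k^{-1}\in\langle f_0\rangle$. This element lies in $\cK f_0$, so it is $f_0$.
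\end{proof}

\subsection{Symplectic lattices with an isometry of order five}

Set $\zeta\coloneqq e^{2\pi\ii/5}$. Let $L$ be a unimodular symplectic lattice with an isometry $g$ of order five, viewed as a module over $G\coloneqq\IZ/5\IZ$. For $1\leq r\leq4$, the $\zeta^r$-eigenspace of $g$ in $L\otimes\IC$ carries the non-degenerate hermitian form $\ii\langle a,\overline b\rangle$. We denote by $\sigma_r(L)$ the pair formed by its positive and negative indices. The following statement is an application of the classical theory of hermitian lattices \cite{Jacobowitz,Landherr,Shimura}.

\begin{proposition}\label{prop:lattice}
Let $(L,g)$ and $(L',g')$ be two such lattices of the same rank. Assume that $\sigma_r(L)=\sigma_r(L')$ for $1\leq r\leq4$, that these forms are indefinite, and that $H^1(G,L)$ and $H^1(G,L')$ have the same order $5^s$, with $s>0$. Then there is an isometry $L\to L'$ carrying $g$ to $g'$.
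\end{proposition}

\begin{proof}
Set $L_0\coloneqq\ker(g-1)$ and $L_1\coloneqq\ker(1+g+\cdots+g^4)$. These are primitive sublattices, each the orthogonal complement of the other. Since $L$ is unimodular, it projects onto both dual lattices $L_j^\vee$, and $L/(L_0\oplus L_1)$ is the graph of an equivariant anti-isometry
$$
\gamma\colon L_0^\vee/L_0\to L_1^\vee/L_1.
$$
In particular $g$ acts trivially on these groups, and they are killed by $5$.

Set $F\coloneqq\IQ(\zeta)$, $F^+\coloneqq\IQ(\sqrt5)$ and $\varpi\coloneqq\zeta-\zeta^{-1}$. The element $\varpi$ generates the prime of $F$ above $5$, which is the only finite prime ramified over $F^+$. The different of $F/\IQ$ is $(\varpi^3)$. Letting $\zeta$ act by $g$ makes $L_1$ a $\IZ[\zeta]$-module. Since $\overline\varpi=-\varpi$, there is a unique hermitian form $h$ on the $F$-vector space $L_1\otimes\IQ$ such that
$$
\langle a,b\rangle=\Tr_{F/\IQ}\big(\varpi^{-3}h(a,b)\big),
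$$
and $L_1^\vee$ is also the dual of $L_1$ for $h$. One has $(g-1)L=\varpi L_1^\vee\subset L_1$, so
$$
H^1(G,L)\cong L_1/\varpi L_1^\vee.
$$
We use the same notation, with primes, for $L'$.

We first compare the completions of $L_1$ and $L_1'$. At the finite places of $F^+$ prime to $5$ they are unimodular, hence have orthonormal bases. At the place above $5$, the Jordan splitting of $L_1$ consists of a unimodular lattice of rank $s$ and a $\varpi$-modular lattice. The extension is ramified and the residue characteristic is odd. In this situation the first summand has an orthogonal basis and is determined by its rank and its determinant modulo norms, while the second is a sum of hyperbolic planes and is determined by its rank \cite[\S8]{Jacobowitz}. The quotient $\det h/\det h'$ is a local norm at the finite places prime to $5$. It is also a local norm at the two real places, by the assumption on the signatures. By Hilbert reciprocity it is a local norm at the remaining place. Thus $L_1$ and $L_1'$ are isometric at every place.

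By Landherr's theorem~\cite{Landherr} we may regard $L_1$ and $L_1'$ as lattices in the same hermitian space, and then $L_1'=\theta L_1$ for a finite adelic point $\theta$ of its unitary group. The fractional ideal $\mathfrak a$ of the id\`ele $\det\theta$ satisfies $\mathfrak a\overline{\mathfrak a}=(1)$, so it has the form $\mathfrak b/\overline{\mathfrak b}$. Since $\IZ[\zeta]$ is a principal ideal domain, $\mathfrak a$ has a generator of relative norm one. This generator is the determinant of a unitary transformation defined over $F$, so we may assume that $\det\theta$ is a unit at every finite place. Each completion of $L_1$ has an orthogonal summand of rank one; above $5$ this uses $s>0$. Its isometry group therefore realizes every unit of norm one as a determinant, and we may assume that $\det\theta=1$. The form is indefinite, so the rational points of the special unitary group are dense in its finite adelic points, by strong approximation~\cite{Shimura}. As the stabilizer of $L_1$ is open, we get an isometry $\phi_1\colon L_1\to L_1'$ of hermitian lattices.

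Finally, $L_0$ and $L_0'$ have the same rank and isomorphic discriminant groups, say $(\IZ/5\IZ)^{2m}$. By the normal form of integral alternating forms, both are sums of the same number of standard symplectic planes, $m$ of which are scaled by $5$. The map $\Sp_{2m}(\IZ)\to\Sp_{2m}(\IZ/5\IZ)$ is onto, so there is an isometry $\phi_0\colon L_0\to L_0'$ inducing $(\gamma')^{-1}\phi_1\gamma$ on the discriminant groups. Then $\phi_0\oplus\phi_1$ extends to an equivariant isometry $L\to L'$.
\end{proof}

\section{Construction of the examples}

We need two automorphisms of $X$ which act differently on $H^{3,0}(X)$ but in the same way on the lattice $H$. There is room for this because the form $\ii\int_Xa\wedge\overline b$ has the same sign on $H^{3,0}(X)$ and on $H^{1,2}(X)$, so that the signature of an eigenspace does not tell whether it contains $\Omega$. Consider
\begin{align*}
g_0(x:y:z:u:v)&\coloneqq(x:\zeta y:\zeta^{-1}z:u:v),\\
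g_1(x:y:z:u:v)&\coloneqq(x:\zeta y:\zeta^{-1}z:\zeta^2u:v).
\end{align*}

\subsection{Eigenspaces and fixed points of the two automorphisms}

\begin{lemma}\label{lem:hodge}
The Hodge numbers $(h^{3,0},h^{2,1},h^{1,2},h^{0,3})$ of the $\zeta^r$-eigenspaces of $g_0^*$ and $g_1^*$ on $H^3(X,\IC)$ are as follows:
$$
\begin{array}{c|cc}
r&g_0&g_1\\\hline
0&(1,29,29,1)&(0,30,30,0)\\
1&(0,29,29,0)&(0,29,29,0)\\
2&(0,29,29,0)&(1,29,28,0)\\
3&(0,29,29,0)&(0,28,29,1)\\
4&(0,29,29,0)&(0,29,29,0)
\end{array}
$$
In particular $g_0^*\Omega=\Omega$ and $g_1^*\Omega=\zeta^2\Omega$. For both actions, $\sigma_r(H)=(29,29)$ for $1\leq r\leq4$.
\end{lemma}

\begin{proof}
We use the description of the cohomology by the Jacobian ring, due to Griffiths and, in the weighted case, to Steenbrink~\cite{Steenbrink}. The space $H^{4-m,m-1}(X)$ has a basis of residue classes corresponding to the monomials $x^{i-1}y^{j-1}z^{k-1}u^{l-1}$ with
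$$
1\leq i,j,k\leq9,\qquad1\leq l\leq4,\qquad i+j+k+2l+5=10m.
$$
On such a class, $g_0^*$ acts by $\zeta^{j-k}$ and $g_1^*$ by $\zeta^{j-k+2l}$. For $m=1$ the only solution is $i=j=k=l=1$, which gives the action on $\Omega$.

Let $m=2$. For a given value of $j+k$, the difference $j-k$ runs from $-d$ to $d$ in steps of two, where $d=\min(j+k-2,\,18-j-k)$. The numbers of solutions, sorted by $l$ and by the class of $j-k$ modulo $5$, are therefore:
$$
\begin{array}{c|c|ccccc}
l&\text{range of }j+k&0&1&2&3&4\\\hline
1&4,\ldots,12&11&11&12&12&11\\
2&2,\ldots,10&9&9&9&9&9\\
3&2,\ldots,8&6&6&5&5&6\\
4&2,\ldots,6&3&3&3&3&3
\end{array}
$$
Each of the five columns sums to $29$, which gives the numbers $h^{2,1}$ for $g_0$. For $g_1$ we first shift row $l$ cyclically by $2l$ places to the right, and the sums become
$$
(12,11,11,11,12)+(6,6,6,5,5)+(12,12,12,12,12)=(30,29,29,28,29),
$$
where the third term collects the rows $l=2$ and $l=4$. The other Hodge numbers follow by complex conjugation, which changes $r$ into $-r$.

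Since $H^1(X,\IC)=0$, all of $H^3(X,\IC)$ is primitive. By the Hodge--Riemann relations, $\ii\int_Xa\wedge\overline b$ is positive on $H^{3,0}\oplus H^{1,2}$ and negative on $H^{2,1}\oplus H^{0,3}$. This gives the signatures.
\end{proof}

\begin{lemma}\label{lem:smith}
For both actions, the group $H^1(G,H)$ has order $25$.
\end{lemma}

\begin{proof}
A point of $X$ is fixed when the given linear map acts on a lift of it to the cone as an element $\nu\in\IC^*$, with weights $(1,1,1,2,5)$. Only $\nu=1,\zeta,\zeta^{-1}$ occur, and the corresponding parts of the fixed locus are:
$$
\begin{array}{c|ccc}
&\nu=1&\nu=\zeta&\nu=\zeta^{-1}\\\hline
g_0&y=z=0&x=z=u=0&x=y=u=0\\
g_1&y=z=u=0&x=z=0&x=y=u=0
\end{array}
$$
In each case the fixed locus $X^G$ is the disjoint union of a smooth curve of genus two in $\IP(1,2,5)$ and four points. The character of $G$ on the fibres of $\cL$ takes different values on the three parts.

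Consider the spectral sequence
$$
E_2^{p,q}=H^p(G,H^q(X,\IZ))\Longrightarrow H_G^{p+q}(X,\IZ).
$$
The class $\eta$ lifts to the equivariant Chern class $\tilde\eta$ of $\cL$. By \eqref{eq:even}, all differentials starting from the even rows vanish. The remaining ones go from the row $q=3$ to the rows $q=2$ and $q=0$, and their targets are zero unless the total degree $n$ is even and at least $4$. For such $n$, the map
$$
H^n(G,\IZ)\oplus H^{n-2}(G,\IZ)\to H^n_G(X,\IZ),\qquad(c,c')\mapsto c+c'\tilde\eta
$$
is injective, as one sees by restricting to two fixed points where $\cL$ has different characters. So no non-zero differential reaches these two rows, and the spectral sequence degenerates. In particular
$$
|H^8_G(X,\IZ)|=5^4\cdot|H^5(G,H)|=5^4\cdot|H^1(G,H)|.
$$
On the other hand, $H^*_G(X,X^G;\IZ)=H^*(X/G,X^G;\IZ)$ vanishes above degree six, so $H^8_G(X,\IZ)\cong H^8(BG\times X^G,\IZ)$. The order of this group is $5^{b_0(X^G)+b_2(X^G)}=5^6$.
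\end{proof}

\subsection{The example in dimension seven}

\begin{proposition}\label{prop:construction}
The automorphisms $g_0$ and $g_1$ are conjugate in $\Mod(X)$. In particular, their mapping tori $X_{g_0}$ and $X_{g_1}$ are diffeomorphic.
\end{proposition}

\begin{proof}
Both act non-trivially on $H$, so they have order five in $\Mod(X)$. By Lemmas~\ref{lem:hodge} and~\ref{lem:smith} and Proposition~\ref{prop:lattice}, their images in $\Sp(H)$ are conjugate.

The sequences \eqref{eq:euler} are equivariant for $g_j$, and they have smooth equivariant splittings. On each of the line bundles $\cL^w$ occurring in them, $g_j$ acts by the $w$-th power of its lift to $\cL$, multiplied by a constant root of unity. These constants can be joined to $1$ in $\IC^*$. Hence $g_j$ fixes the element of $\cF$ defined by \eqref{eq:euler}, and Theorem~\ref{th:conj} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
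Both automorphisms preserve the K\"ahler class $\eta$. By Lemma~\ref{lem:hodge}, the metric on $X_{g_0}$ is described by part (1) of Lemma~\ref{lem:hol}, and the metric on $X_{g_1}$ by part (2). Pull back the second metric to $X_{g_0}$ by a diffeomorphism given by Proposition~\ref{prop:construction}.
\end{proof}

\begin{remark}
The automorphisms $g_0$ and $g_1$ are not conjugate as diffeomorphisms. At the isolated fixed points, their rotation angles are, up to sign, $\frac{2\pi}5(1,2,2)$ for $g_0$ and $\frac{2\pi}5(1,1,2)$ for $g_1$. So the passage to isotopy classes cannot be avoided.
\end{remark}

\subsection{Examples in higher dimension}

\begin{corollary}\label{cor:more}\text{}
\begin{enumerate}
\item In every dimension $n\geq7$ there is a closed manifold with two Ricci-flat metrics as in Theorem~\ref{th:main}.
\item For every $k\geq1$ there is a closed manifold of dimension $7k$ carrying Ricci-flat metrics with $k+1$ pairwise non-isomorphic holonomy groups.
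\item There are diffeomorphic smooth projective fourfolds $Y_0$ and $Y_1$ with Ricci-flat K\"ahler metrics of holonomy $\SU(3)$ and $\SU(3)\times\IZ/5\IZ$. The canonical bundle of $Y_0$ is trivial, and that of $Y_1$ has order five.
\end{enumerate}
\end{corollary}

\begin{proof}\text{}
\par\noindent(1) Multiply by a flat torus. This does not change the holonomy groups. The spinor bundle of the product restricts on a slice $X_{g_1}$ to a sum of copies of a spinor bundle of $X_{g_1}$, so the second metric still has no parallel spinor.

\par\noindent(2) The products $X_{g_0}^{k-j}\times X_{g_1}^j$, for $0\leq j\leq k$, are diffeomorphic, and their holonomy groups have $5^j$ connected components.

\par\noindent(3) Let $E$ be an elliptic curve and $t_a$ the translation by a point $a$ of order five. The group generated by $g_j\times t_a$ acts freely on $X\times E$; let $Y_j$ be the quotient, with the metric induced by the product metric. Identifying $E$ with $\IR^2/\IZ^2$ in such a way that $a=(1/5,0)$, one sees that $Y_j$ is diffeomorphic to $X_{g_j}\times S^1$. Its holonomy group is computed as in Lemma~\ref{lem:hol}. If $\varphi$ is a non-zero holomorphic one-form on $E$, then $K_{Y_j}^{\otimes m}$ is trivial exactly when $(\Omega\wedge\varphi)^{\otimes m}$ is invariant. This holds for all $m$ if $j=0$, and exactly for the multiples of five if $j=1$.
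\end{proof}

\begin{remark}
All these examples have infinite fundamental group, and the metrics being compared have the same restricted holonomy group. We do not decide whether there are examples with finite fundamental group.
\end{remark}

\end{document}
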